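\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\e{\mathbb{E}}
\def\p{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\oX}{\overline{X}}
\newcommand{\uX}{\underline{X}}

\title[Density of the supremum of a L\'evy process]{A short proof of the density estimates for the supremum of a L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p_t(x)$ and $\nu(x)$ be the transition density and the L\'evy density of a real L\'evy process. Chaumont and Ma{\l}ecki proved that, when $\nu$ is almost decreasing and doubling, the estimate $p_t(x)\approx t\nu(x)$ for small $t$ and large $x$ passes to the density $f_t(x)$ of the running supremum. We give a short proof which uses neither excursion measures nor ladder processes. The upper bound comes from stopping the reflected process at its upcrossings of a level, and the lower bound from differentiating Spitzer's identity. The same two inequalities give the exact asymptotics as $t\to0$ and as $x\to\infty$, and they extend to the entrance law of the reflected excursions.
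\end{abstract}

\maketitle

\section{Introduction}

A L\'evy process $X$ with a heavy right tail reaches a distant level in a short time by making one large jump. One therefore expects the densities $p_t(x)$ of $X_t$ and $f_t(x)$ of $\oX_t=\sup_{s\le t}X_s$ to be both of order $t\nu(x)$, where $\nu$ is the density of the L\'evy measure. General estimates for the distribution function of $\oX_t$ are available, see \cite{kmr}, but they cannot be differentiated. The tail behaviour of $f_t$ was found for stable processes by Doney and Savov \cite{ds}. Chaumont and Ma{\l}ecki \cite{cm} then proved the general result: under mild conditions on $\nu$, if $p_t(x)$ is comparable to $t\nu(x)$, then so is $f_t(x)$. This is Theorem 3.5 of \cite{cm}, whose arXiv numbering we follow.

The only proof we know is the one in \cite{cm}. It expresses $f_t$ through the excursion measures of the two reflected processes \cite{ch}, and then estimates the entrance law $q_t^*$ of one of them. That step needs a convolution equation for the ladder process, tail bounds drawn from the process conditioned to stay positive, and a limit of killed transition densities as the starting point tends to $0$.

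Here we estimate $f_t$ directly. The variable $\oX_t$ has the law of $R_t$, where $R$ is $X$ reflected at its infimum. If $R_t$ is large, then $R$ has crossed a level $r$ since its last zero and has moved like $X$ afterwards. Either the crossing was a large jump, whose density is $\nu$, or the later increment of $X$ is large, and its density is $p$. The number of crossings has finite mean, and this gives the upper bound. The lower bound is read off from Spitzer's identity.

Both devices have precedents. Splitting at a first passage time according to the overshoot is familiar from Dirichlet heat kernel estimates, see for instance \cite{bgr}, and it is applied to the killed process in \cite{cm}. Our identity \eqref{eq:bias} is the analogue for $\oX_t$ of an identity for the ladder process due to Alili and Chaumont \cite{ac}, and it is obtained by the differentiation used in \cite[Theorem 2.1]{cm}. It also follows from the description of the convex minorant in \cite{pub}. The simplification lies in applying these devices to $R$ and $\oX$ themselves, and in summing over regeneration cycles, as in queueing theory \cite{as}, where \cite{cm} passes to an excursion measure.

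The entrance law thus plays no part in our proof, but the results of \cite{cm} about it follow by the same method, and we include them. For related asymptotics of the mass that $q_t^*$ gives to intervals, under regular variation and a negative mean, see the recent work of Cui, Wu and Xu \cite{cwx}.

Section \ref{sec:prelim} states the two inequalities on which everything rests. The theorems are in Section \ref{sec:main}, and Section \ref{sec:ex} gives two applications. The proofs are in Section \ref{sec:proofs}. That of the main theorem, Theorem \ref{thm:main}, consists of Subsections \ref{sub:aux} and \ref{sub:main}. No result of \cite{cm} is used.

\section{Notation and preliminary results}\label{sec:prelim}

Let $X$ be a real L\'evy process started at $0$, with its usual filtration. We write
\[
\uX_t=\inf_{s\le t}X_s,\qquad R_t=X_t-\uX_t,\qquad \Delta X_t=X_t-X_{t-},\qquad P_t\phi(z)=\e\,\phi(z+X_t).
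\]
Our standing assumptions are those of \cite{cm}: \emph{neither $X$ nor $-X$ is a subordinator, the law of $X_t$ has a density $p_t$ on $[0,\infty)$ for each $t>0$, and the L\'evy measure has a density $\nu$ on $(0,\infty)$.} In particular $X$ is not a compound Poisson process. We put $\nu_r=\nu\ind_{(r,\infty)}$ for $r>0$.

Hypotheses on densities refer to fixed, jointly measurable versions. Conclusions hold for each $t$ and almost every $x$, hence everywhere for a suitable version. Each proof needs only countably many values of the parameters $r$ and $\delta$ below, so null sets cause no difficulty.

Besides the strong Markov property, we use three textbook facts. The first is duality \cite[Proposition VI.3]{be}: for each $t$, the variables $\oX_t$ and $R_t$ have the same law. The second is the compensation formula \cite[p.~7]{be}: for a nonnegative predictable $F_s(y)$,
\begin{equation}\label{eq:comp}
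\e\sum_{s>0}F_s(\Delta X_s)\ind_{\{\Delta X_s>r\}}=\e\int_0^\infty ds\int F_s(y)\nu_r(y)\,dy.
\end{equation}
The third is Spitzer's identity, see \cite[Theorem VI.5]{be} or \cite[Section 45]{sa}: for $q,\lambda>0$,
\begin{equation}\label{eq:spitzer}
q\int_0^\infty e^{-qt}\,\e\,e^{-\lambda\oX_t}\,dt=\exp\left(-\int_0^\infty\frac{e^{-qs}}{s}\,\e\big(1-e^{-\lambda X_s^+}\big)\,ds\right).
\end{equation}

Given $r>0$, the upcrossings of $R$ are defined by $S_0=0$ and
\[
T_j=\inf\{s\ge S_{j-1}:R_s>r\},\qquad S_j=\inf\{s\ge T_j:R_s=0\},\qquad j\ge1.
\]
Since $T_1>0$, the number $a=\e\,e^{-T_1/t}$ is less than $1$, and we set
\[
K(r,t)=\frac{e\,a}{1-a}.
\]
This function is non-increasing in $r$ and non-decreasing in $t$. By dominated convergence it tends to $0$ as $t\to0$ and as $r\to\infty$.

\begin{lemma}\label{lem:basic}
For all $t,r,\delta>0$,
\[
\sum_{j\ge1}\p(T_j\le t)\le K(r,t)\qquad\text{and}\qquad\p(\oX_t\le\delta)>0.
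\]
\end{lemma}

Let $W_t=X_t-\uX_{Ut}$, where $U$ is uniform on $(0,1)$ and independent of $X$. The next proposition requires no regularity of $\nu$.

\begin{proposition}\label{prop:key}
For every $t>0$, the law of $\oX_t$ has a density $f_t$ on $(0,\infty)$. For $x>\delta>0$,
\begin{equation}\label{eq:L}
\frac{f_t(x)}{t}\ge\Big(1-\frac{\delta}{x}\Big)\,\p(\oX_t\le\delta)\inf_{s\le t,\ x-\delta\le y\le x}\frac{p_s(y)}{s},
\end{equation}
and for $x>2r>0$,
\begin{equation}\label{eq:U}
\frac{f_t(x)}{t}\le\e\,\nu_r(x-W_t)+K(r,t)\sup_{s\le t,\ y\ge x-2r}\frac{p_s(y)}{s}.
\end{equation}
\end{proposition}

\section{Main results}\label{sec:main}

\subsection{Estimates for small $t$ and large $x$}
The conditions imposed on $\nu$ in \cite{cm} are that, for every $r>0$, there is $c(r)\ge1$ with
\begin{align}
\nu(y)&\le c(r)\,\nu(x),\qquad y>x>r,\label{eq:M}\\
\nu(x)&\le c(r)\,\nu(2x),\qquad x>r.\label{eq:D}
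\end{align}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:M}, and let $x_0,t_0,C>0$.
\begin{itemize}
\item[(i)] If $p_t(x)\ge Ct\nu(x)$ for $t<t_0$ and $x>x_0$, then there is $C'>0$ such that $f_t(x)\ge C't\nu(x)$ for $t<t_0$ and $x>2x_0$.
\item[(ii)] If \eqref{eq:D} also holds and $p_t(x)\le Ct\nu(x)$ for $t<t_0$ and $x>x_0$, then there is $C'<\infty$ such that $f_t(x)\le C't\nu(x)$ for $t<t_0$ and $x>2x_0$.
\end{itemize}
In particular, under \eqref{eq:M} and \eqref{eq:D}, if $p_t(x)$ is comparable to $t\nu(x)$ for $t<t_0$ and $x>x_0$, then $f_t(x)$ is comparable to both for $t<t_0$ and $x>2x_0$.
\end{theorem}

As $x_0$ and $t_0$ are arbitrary, this contains \cite[Theorem 3.5]{cm}, where hypothesis and conclusion are stated for all $x_0,t_0$. It also contains the variant in \cite[Remark 3.4]{cm}, where they are stated for some $x_0,t_0$.

\subsection{Asymptotic results for $t\to0$ and for $x\to\infty$}
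The next two statements are Theorems 3.2 and 3.7 of \cite{cm}. In the second, we do not need the eventual monotonicity of $\nu$ assumed there for the uniform ratio limit.

\begin{theorem}\label{thm:t}
Let $\nu$ be uniformly continuous on some half-line $(x_1,\infty)$. If $p_t(x)/t\to\nu(x)$ as $t\to0$, uniformly on some half-line $[x_0,\infty)$, then $f_t(x)/t\to\nu(x)$ as $t\to0$, uniformly on some half-line $[x_2,\infty)$.
\end{theorem}

\begin{theorem}\label{thm:x}
Assume \eqref{eq:M}, \eqref{eq:D}, and that $\nu(x+b)/\nu(x)\to1$ as $x\to\infty$ for every sufficiently large $b$. If $p_t(x)/(t\nu(x))\to1$ as $x\to\infty$, uniformly in $t\in(0,t_0]$, then $f_t(x)/(t\nu(x))\to1$ as $x\to\infty$, uniformly in $t\in(0,t_0]$.
\end{theorem}

\subsection{The entrance law}
Let $L^*$ be the local time of $R$ at $0$, normalized by $\e\int_{[0,\infty)}e^{-u}dL^*_u=1$. Let $n^*$ be the corresponding It\^o measure of excursions $\epsilon$ with lifetime $\zeta$, and let ${\tt d}^*\ge0$ be the constant such that $\ind_{\{R_u=0\}}du={\tt d}^*dL_u^*$. Put
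\[
q_t^*(dx)=n^*(\epsilon_t\in dx,\ t<\zeta),\qquad V(t)={\tt d}^*+\int_0^tn^*(s<\zeta)\,ds.
\]
The following theorem contains Theorems 3.1, 3.4 and 3.6 of \cite{cm}.

\begin{theorem}\label{thm:q}
For every $t>0$, the measure $q_t^*$ has a density $q_t^*(x)$. Theorems \ref{thm:main}, \ref{thm:t} and \ref{thm:x} remain true when $f_t(x)/t$ is replaced by $q_t^*(x)/V(t)$.

Conversely, under \eqref{eq:M} and \eqref{eq:D}, if $q_t^*(x)/V(t)$ is comparable to $\nu(x)$ for $t<t_0$ and $x>x_0$, then so is $p_t(x)/t$. Under the assumptions on $\nu$ in Theorem \ref{thm:t} or Theorem \ref{thm:x}, the corresponding uniform limit for $q_t^*(x)/V(t)$ implies the one for $p_t(x)/t$.
\end{theorem}

\section{Examples and applications}\label{sec:ex}

\subsection{Stable processes}
Let $X$ be strictly $\alpha$-stable with $\nu(x)=c\,x^{-1-\alpha}$, $c>0$, and not a subordinator. Scaling gives $p_t(x)/(t\nu(x))=p_1(y)/\nu(y)$ with $y=xt^{-1/\alpha}$, and this ratio tends to $1$ as $y\to\infty$, see \cite[Section 14]{sa}. Theorem \ref{thm:x} then gives the result $f_1(x)\sim c\,x^{-1-\alpha}$ of \cite{ds}.

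\subsection{Upper bounds without doubling}
Let $\theta$ be any non-increasing function such that $\nu(x)\le\theta(x)$ and $p_t(x)\le t\theta(x)$ for $t<t_0$ and $x>x_0$. Taking a rational $r\in(x/4,x/3)$ in \eqref{eq:U}, we get
\[
f_t(x)\le\big(1+K(x_0,t_0)\big)\,t\,\theta(x/4),\qquad t<t_0,\ x>4x_0.
\]
Thus boundedness and exponential decay also pass from $p_t$ and $\nu$ to $f_t$.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the auxiliary results}\label{sub:aux}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
On $\{S_j<\infty\}$ we have $R_{S_j}=0$, so $T_{j+1}-S_j$ is a copy of $T_1$ independent of the past at $S_j$. Hence $\p(T_j\le t)\le e\,\e\,e^{-T_j/t}\le e\,a^j$, and we sum over $j$.

Since $X$ is not a subordinator, with positive probability there are rationals $v<w$ such that $X_w<X_v$. Moving $v$ to a rational point where $X$ is close to its supremum over $[v,w]$, we may also require that $\sup_{[v,w]}X\le X_v+\delta$. There are countably many pairs $(v,w)$, so $\beta=\p(X_u\le0,\ \oX_u\le\delta)>0$ for some $u>0$. Independence of increments gives $\p(\oX_{nu}\le\delta)\ge\beta^n$ for all $n$.
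\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
\emph{Lower bound.} Differentiating \eqref{eq:spitzer} in $\lambda$ turns its right side into a product of two Laplace transforms in $q$. Therefore, for almost every $t$,
\[
\e\big(\oX_te^{-\lambda\oX_t}\big)=\int_0^t\frac{\e\big(X_s^+e^{-\lambda X_s^+}\big)}{s}\;\e\,e^{-\lambda\oX_{t-s}}\,ds.
\]
Both sides are continuous in $t$, because $X$ has no fixed jump times and the right side is the convolution of a locally integrable function with a bounded continuous one. So the equality holds for all $t$. Inverting in $\lambda$, we find that $f_t$ exists and that
\begin{equation}\label{eq:bias}
xf_t(x)=\int_0^tds\int_{[0,x)}(x-z)\,\frac{p_s(x-z)}{s}\,\p(\oX_{t-s}\in dz).
\end{equation}
Keeping only $z\le\delta$ and using $\oX_{t-s}\le\oX_t$ gives \eqref{eq:L}.

\medskip
\emph{Upper bound.} Let $\phi\ge0$ be a Borel function vanishing on $(-\infty,2r]$. If $R_t>r$, then $T_j\le t<S_j$ for some $j$. The process $R$ vanishes at the first passage of $X$ below $\uX_{T_j}$, so $\uX$ is constant on $[T_j,S_j)$ and $R_t=R_{T_j}+X_t-X_{T_j}$. We drop the condition $t<S_j$ and apply duality and the strong Markov property:
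\begin{equation}\label{eq:stop}
\e\,\phi(\oX_t)=\e\,\phi(R_t)\le\e\sum_{j\ge1}\ind_{\{T_j\le t\}}P_{t-T_j}\phi(R_{T_j}).
\end{equation}
Here $R_{T_j}=R_{T_j-}+\Delta X_{T_j}$ and $R_{T_j-}\le r$. We split the sum according to the size of the jump.

If $\Delta X_{T_j}\le r$, then $R_{T_j}\le2r$. For $z\le2r$ we have $P_0\phi(z)=0$, and $P_s\phi(z)=\int\phi(x)p_s(x-z)\,dx$ when $s>0$. By Lemma \ref{lem:basic}, these terms contribute at most
\[
K(r,t)\int\phi(x)\sup_{s\le t,\ y\ge x-2r}p_s(y)\,dx.
\]
The other terms are bounded by the sum over all jumps larger than $r$. By \eqref{eq:comp}, and since $R_s+X_t-X_s=X_t-\uX_s$, they contribute at most
\begin{align*}
\e\sum_{s\le t}\ind_{\{\Delta X_s>r\}}P_{t-s}\phi(R_{s-}+\Delta X_s)
&=\int_0^tds\int\nu_r(y)\,\e\,\phi(y+X_t-\uX_s)\,dy\\
&=t\int\phi(x)\,\e\,\nu_r(x-W_t)\,dx.
\end{align*}
As $\phi$ is arbitrary and $p_s\le t\,p_s/s$ for $s\le t$, this proves \eqref{eq:U}.
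\end{proof}

\subsection{Proof of the estimates}\label{sub:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t<t_0$ and $x>2x_0$.

(i) For $y\in[x-x_0,x]$ we have $y>x_0$, so $\nu(y)\ge\nu(x)/c(x_0)$. Then \eqref{eq:L} with $\delta=x_0$ gives the claim with
\[
C'=\frac{C}{2c(x_0)}\inf_{t\le t_0}\p(\oX_t\le x_0),
\]
which is positive by Lemma \ref{lem:basic}.

(ii) With $c=c(x_0/4)$, conditions \eqref{eq:M} and \eqref{eq:D} give
\begin{equation}\label{eq:eighth}
\sup_{y>x/8}\nu(y)\le c\,\nu(x/8)\le c^4\nu(x).
\end{equation}
Choose a rational $r\in(x/8,x/4)$. Then $r>x_0/4$ and $x-2r>x/2>x_0$, so \eqref{eq:U} gives the claim with $C'=c^4\big(1+CK(x_0/4,t_0)\big)$.
\end{proof}

\subsection{Proofs of the asymptotic results}\label{sub:asy}
Call a family $(Y_t)_{t>0}$ of random variables \emph{small} if $\sup_{s\le t}\p(|Y_s|>\delta)$ tends to $0$ both as $t\to0$ for each fixed $\delta>0$, and as $\delta\to\infty$ for each fixed $t$. The families $\oX_t$, $\uX_t$ and $W_t$ are small, being bounded in absolute value by $\oX_t-\uX_t$. We use \eqref{eq:U} together with
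\[
\e\,\nu_r(x-W_t)\le\sup_{|y-x|\le\delta}\nu(y)+\p(|W_t|>\delta)\sup_{y>r}\nu(y),\qquad 0<\delta<x.
\]

\begin{proof}[Proof of Theorem \ref{thm:t}]
Fix $r>\max(x_0,x_1)$. On $[r,\infty)$ the function $\nu$ is integrable and uniformly continuous, hence bounded by some $M$. Let $\omega$ be its modulus of continuity there, and let $\eta(t)=\sup_{s\le t,\,y\ge r}|p_s(y)/s-\nu(y)|$, which tends to $0$ with $t$. For $x\ge3r$ and $\delta<r$, Proposition \ref{prop:key} gives
\begin{align*}
f_t(x)/t&\ge(1-\delta/r)\,\p(\oX_t\le\delta)\,\big(\nu(x)-\omega(\delta)-\eta(t)\big),\\
f_t(x)/t&\le\nu(x)+\omega(\delta)+M\,\p(|W_t|>\delta)+K(r,t)\big(M+\eta(t)\big).
\end{align*}
Let $t\to0$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:x}]
Every real number is a difference of two large ones, so $\nu(x+b)/\nu(x)\to1$ for all real $b$. For a positive measurable function such convergence is locally uniform in $b$, by the uniform convergence theorem \cite[Theorem 1.2.1]{bgt}. Fix $\delta$. We apply \eqref{eq:L}, and then \eqref{eq:U} and \eqref{eq:eighth} with a rational $r\in(x/8,x/4)$ and $c=c(1)$. As $x\to\infty$, uniformly in $t\le t_0$,
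\[
\p(\oX_t\le\delta)-o(1)\le\frac{f_t(x)}{t\nu(x)}\le1+o(1)+c^4\,\p(|W_t|>\delta)+2c^4K(x/8,t_0).
\]
Let $x\to\infty$ and then $\delta\to\infty$.
\end{proof}

\subsection{Proof of the results on the entrance law}
This is the only place where excursion theory is used. Let $\mathcal G$ be the set of starting times of the excursions of $R$, and let $\epsilon^u$ be the excursion starting at $u$. We need the compensation formula for excursions, see \cite[Chapter IV]{be} or \cite[Section 2]{ch}: for measurable $F\ge0$,
\begin{equation}\label{eq:exc}
\e\sum_{u\in\mathcal G}F(u,\uX_u,\epsilon^u)=\e\int_{[0,\infty)}n^*\big(F(u,\uX_u,\cdot)\big)\,dL^*_u.
\end{equation}
(If $0$ is regular for $(-\infty,0)$, one may replace $\uX_u$ on both sides by the predictable $\uX_{u-}$. Otherwise \eqref{eq:exc} is the strong Markov property at the successive zeros of $R$.) Put
\[
G_s=\sup\{u<s:R_u=0\},\qquad g(dv,dz)={\tt d}^*\delta_{(0,0)}(dv,dz)+dv\,q_v^*(dz).
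\]
The process $G$ is predictable, and $V(t)=g([0,t]\times[0,\infty))$. Splitting the time axis into excursion intervals and zeros of $R$, we obtain from \eqref{eq:exc}
\begin{equation}\label{eq:occ}
\e\int_0^\infty F(G_s,\uX_s,s-G_s,R_s)\,ds=\e\int_{[0,\infty)}dL_u^*\int F(u,\uX_u,v,z)\,g(dv,dz).
\end{equation}
In particular, for $\psi\ge0$,
\begin{equation}\label{eq:mass}
\int_0^t\e\,\psi(\uX_s)\,ds=\e\int_{[0,t]}V(t-u)\,\psi(\uX_u)\,dL_u^*.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:q}]
Let $(\sigma_t,Z_t)$ be independent of $X$, with law $g/V(t)$ on $[0,t]\times[0,\infty)$, and put $W_t^*=Z_t+X_{t-\sigma_t}$. We show that \eqref{eq:L} and \eqref{eq:U} hold for $q_t^*(x)/V(t)$, with $Z_t$, $W_t^*$, $K(r,2t)$ in place of $\oX_t$, $W_t$, $K(r,t)$. We also show that $Z_t$ and $W_t^*$ are small and that $\inf_{t\le t_0}\p(Z_t\le\delta)>0$. Subsections \ref{sub:main} and \ref{sub:asy} use nothing else, so the direct part will follow.

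\medskip
\emph{Step 1: smallness.} Let $T^r$ be the first passage time of an excursion above $r$. Each excursion exceeding $r$ contains exactly one $T_j$, namely this passage time. By \eqref{eq:exc} and Lemma \ref{lem:basic},
\[
\e L_t^*\cdot n^*(T^r\le t)\le\sum_{j\ge1}\p(T_j\le2t)\le K(r,2t).
\]
Since $t\le V(t)\,\e L_t^*$ by \eqref{eq:mass}, we get
\begin{equation}\label{eq:cross}
t\,n^*(T^r\le t)\le K(r,2t)\,V(t).
\end{equation}
Hence $\p(Z_t>\delta)\le t\,n^*(T^\delta\le t)/V(t)\le K(\delta,2t)$, so $Z_t$ and $W_t^*$ are small. Choose $t_1\le t_0$ with $K(\delta,2t_1)\le1/2$. Then $\p(Z_t\le\delta)$ is at least $1/2$ for $t\le t_1$, and at least $V(t_1)/(2V(t_0))$ for $t_1\le t\le t_0$.

\medskip
\emph{Step 2: lower bound.} Take $F=e^{-q(u+v)-\lambda z}$ in \eqref{eq:occ}. By duality, the Laplace transform of $g$ equals \eqref{eq:spitzer} up to a factor depending only on $q$. The differentiation that led to \eqref{eq:bias} now gives, for almost every $t$,
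\[
x\,q_t^*(dx)=\left(\int_{[0,t)\times[0,x)}(x-z)\,\frac{p_{t-v}(x-z)}{t-v}\,g(dv,dz)\right)dx.
\]
So $q_t^*$ has a density for almost every $t$. It then has one for every $t$, since the Markov property under $n^*$ gives $q_t^*\le q_s^**\p(X_{t-s}\in\cdot\,)$ for $s<t$. Now integrate both sides against a continuous $\phi\ge0$ with compact support. The left side becomes right-continuous in $t$, and the right side lower semicontinuous by Fatou's lemma. Thus the inequality $\ge$ holds for every $t$. Keeping only $z\le\delta$ gives the analogue of \eqref{eq:L}.

\medskip
\emph{Step 3: upper bound.} Let $\phi\ge0$ vanish on $(-\infty,2r]$, and put
\[
\Phi_s(z)=e^{-G_s}\ind_{\{s-G_s\le t\}}P_{t-s+G_s}\phi(z).
\]
By \eqref{eq:exc}, the normalization of $L^*$, and the argument for \eqref{eq:stop},
\[
\int\phi\,dq_t^*=\e\sum_{u\in\mathcal G}e^{-u}\phi(\epsilon_t^u)\ind_{\{t<\zeta(\epsilon^u)\}}\le\e\sum_{j:\,T_j<\infty}\Phi_{T_j}(R_{T_j}).
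\]
By \eqref{eq:exc} again, the terms with $\Delta X_{T_j}\le r$ contribute at most
\[
n^*(T^r\le t)\int\phi(x)\sup_{s\le t,\ y\ge x-2r}p_s(y)\,dx.
\]
By \eqref{eq:comp} and \eqref{eq:occ}, the others contribute at most
\[
\e\int_0^\infty ds\int\nu_r(y)\,\Phi_s(R_s+y)\,dy=V(t)\int\phi(x)\,\e\,\nu_r(x-W_t^*)\,dx.
\]
Together with \eqref{eq:cross}, this gives the analogue of \eqref{eq:U}.

\medskip
\emph{Step 4: the converse.} Put $\bar q_s=q_s^*/V(s)$. On $\{X_t>0\}$, the time $t$ lies almost surely inside an excursion interval. So \eqref{eq:exc} gives, for $x>0$,
\[
\frac{p_t(x)}{t}=\e\int_{[0,t)}\bar q_{t-u}(x-\uX_u)\,\frac{V(t-u)}{t}\,dL_u^*.
\]
By \eqref{eq:mass}, the weight $t^{-1}V(t-u)\,dL_u^*\,d\p$ is a probability measure under which $\uX_u$ has the law of $\uX_{Ut}$. The endpoint $u=t$ carries no mass, because $V(0)L^*={\tt d}^*L^*$ is continuous. Therefore, for $\delta>0$,
\begin{align*}
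p_t(x)/t&\ge\p(\uX_t\ge-\delta)\inf_{s\le t,\ x\le y\le x+\delta}\bar q_s(y),\\
p_t(x)/t&\le\sup_{s\le t,\ x\le y\le x+\delta}\bar q_s(y)+\p(\uX_t<-\delta)\sup_{s\le t,\ y\ge x}\bar q_s(y).
\end{align*}

For comparability, take $\delta=x_0<x$ and $c=c(x_0)$. Then $\nu(y)\le c\,\nu(x)$ for $y\ge x$, and $\nu(y)\ge c^{-2}\nu(x)$ for $x\le y<2x$. Moreover $\p(\uX_{t_0}\ge-x_0)>0$, by Lemma \ref{lem:basic} applied to $-X$; its proof does not use densities.

For the two limits, argue as in Subsection \ref{sub:asy}: let $t\to0$ and then $\delta\to0$, or let $x\to\infty$ and then $\delta\to\infty$. The last supremum is $O(1)$ in the first case and $O(\nu(x))$ in the second, and $\uX_t$ is small.
\end{proof}

\end{document}
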